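\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\id}{\mathrm{id}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\A}{\mathsf A}
\newcommand{\B}{\mathsf B}
\newcommand{\C}{\mathsf C}
\newcommand{\HH}{\mathbb H}
\newcommand{\VV}{\mathbb V}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\bu}{\bullet}
\newcommand{\ep}{\epsilon}

\title{Recognizing Gray categories among intercategories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
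Grandis and Par\'e characterized the intercategories of quintets of true Gray categories by a list of strict equations. We show that, up to equivalence, none of the strictness is needed. Any intercategory which has companions, and in which certain interchangers involving identities are invertible, is modelled by the quintets of a Gray category, possibly with transversal structure. For invariant intercategories these two properties are also necessary. The result applies to spans of spans. It also yields the quintet construction for invariant locally cubical bicategories, which had been left open.
\end{abstract}

\tableofcontents

\section*{Introduction}

In this paper we ask which intercategories are, up to equivalence, the quintets of a Gray category. An intercategory \cite{ICI} is a kind of triple category in which two of the compositions are weak and satisfy interchange only up to a directed comparison $\chi$. A true Gray category is a category enriched in $2$-categories with Gray's original, lax, tensor product \cite{Gray}. Grandis and Par\'e \cite[Section 5.4]{GP} represent such a category $\A$ as an intercategory in three ways: lax, colax and symmetric. The last is the intercategory $\A_s$ of quintets. Their main theorem on the subject describes the image of each representation.

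The description is by equations. Transversal arrows, horizontal cells and vertical cells must be identities. The compositions must be strict, and the degenerate interchangers must be identities. In the symmetric case one must also supply a functorial bijection between horizontal and vertical arrows, together with strictly functorial companion cells, and six families of interchangers must be identities. Intercategories built from universal constructions, such as spans of spans, do not satisfy these conditions.

Theorem \ref{main} replaces them by two properties. The first is that companions exist, up to isomorphism and with no compatibility with horizontal or vertical composition. The second, the \emph{weak Gray condition}, is that the degenerate interchangers are invertible, and that $\chi$ is invertible when its upper left or lower right argument is isomorphic to an identity. Every intercategory with these two properties is modelled by some $\A_s$. Here $\A$ carries the transversal structure of the given intercategory, and is a true Gray category when there is none. The converse holds for \emph{invariant} intercategories, those in which cells can be transported along isomorphisms of their edges. Invariance is automatic under the first hypothesis of \cite{GP} alone. The lax and colax cases are treated in Section \ref{colax}.

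The word ``modelled'' allows for a preliminary step in which an arrow may be given several names. Section \ref{examples} shows that this step cannot be omitted, and that neither the weak Gray condition nor, in the converse, invariance can be dropped. The same section applies the results to spans of spans and to the quintets of a locally cubical bicategory \cite{GaGu}, whose construction is left for further work in \cite[Section 3.5]{GP}.

The idea of folding squares into globular cells by means of companions is that of Brown and Mosa \cite{BM}. It was extended to all strict dimensions in \cite{ABS}, to pseudo double categories in \cite{Fi}, and to double $\infty$-categories in \cite{Lo,LR}. In all of these, interchange is strict or invertible. The folding formulas we start from are those of \cite{GP}, and the isotropy condition of that paper is taken up again in Par\'e's lecture \cite{Pa}, which also considers spans of spans. Other relations between Gray structures and double categories are studied in \cite{Fe,Mo}. With one object, one arrow and invertible $\chi$, our theorem is essentially the Eckmann--Hilton argument of Joyal and Street \cite{JS}. In general it may be read as a lax and cubical counterpart of the coherence theorem of Gordon, Power and Street \cite{GPS}.

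The proof has three stages. In Section \ref{semi} we make the compositions strict. This runs into the familiar difficulty that rebracketing one edge of a square disturbs the others (see \cite{FS}), and we use companions to get around it. In Section \ref{colax} we make whiskering strict, using strings of cells as Gurski does for tricategories \cite{Gu}. In Section \ref{symm} we fold. The point there is to write every comparison as the interchanger of a rectangular array, so that each coherence condition comes from cutting one array in two ways.

\section{Preliminaries}\label{prelim}

\subsection{Notation}

We follow \cite{ICI,GP}, and use the axiom of choice freely. An intercategory $\B$ has four transversal categories: $\mathbf O$ (objects and transversal arrows), $\mathbf H$ (horizontal arrows and cells), $\mathbf V$ (vertical arrows and cells) and $\mathbf S$ (basic cells and cubes). The categories $\mathbf H$ and $\mathbf V$ belong to weak double categories $\HH$ and $\VV$ over $\mathbf O$. Horizontal and vertical cells are called \emph{lateral}. The four edges of a basic cell form its \emph{frame}.

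Horizontal and vertical composition, $\circ$ and $\bu$, are written in diagrammatic order and have identities $\id$ and $\Id$. Transversal composition, $\cdot$, is written in the order of functions. The interchangers are
\[
\chi(a,b;c,d):(a\circ b)\bu(c\circ d)\to(a\bu c)\circ(b\bu d),
\]
\[
\mu:\id_v\bu\id_w\to\id_{v\bu w},\qquad
\delta:\Id_{h\circ k}\to\Id_h\circ\Id_k,\qquad
\tau:\Id_{\id}\to\id_{\Id}.
\]
They are \emph{special} cubes, that is, their lateral faces are identities. An \emph{isomorphism} of arrows, or of basic cells, will mean an invertible lateral cell, or cube, whose transversal arrows are identities. We say that $\B$ is
\begin{itemize}
\item \emph{normal} if $\mu,\delta,\tau$ are invertible;
\item \emph{semistrict} if $\mu,\delta,\tau$ and all associativity and unit constraints are identities;
\item \emph{globular} if the only horizontal arrows and cells are the $\id_A$ and $\id_f$;
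\item \emph{laterally discrete} if all transversal arrows and lateral cells are transversal identities;
\item \emph{invariant} if any four isomorphisms out of the edges of a basic cell $\phi$ are the lateral faces of an isomorphism out of $\phi$.
\end{itemize}
A laterally discrete intercategory is invariant.

\subsection{Arrays}

Let $\B$ be semistrict, and write $1$ for the basic cell $\Id_{\id}=\id_{\Id}$. By \cite{ICI}, $\B$ is a category object in the $2$-category of double categories and lax functors. So $n$-fold horizontal composition is a well-defined lax functor. Its laxity cells give, for each composable $m\times n$ array $M$ of basic cells ($m,n\ge0$), a natural special cube $\chi_M$. This goes from the composite of the rows of $M$ to the composite of its columns, and it is the identity if $m\le1$ or $n\le1$. Coherence for lax functors and the associativity of $\circ$ give two rules.
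\begin{itemize}
\item[(R)] If $M$ is cut into horizontal bands $M_1,\dots,M_r$, and the $i$th row of $M'$ consists of the column composites of $M_i$, then $\chi_M=\chi_{M'}\cdot(\chi_{M_1}\bu\dots\bu\chi_{M_r})$.
\item[(C)] If $M$ is cut into vertical bands $M_1,\dots,M_r$, and the $j$th column of $M'$ consists of the row composites of $M_j$, then $\chi_M=(\chi_{M_1}\circ\dots\circ\chi_{M_r})\cdot\chi_{M'}$.
\end{itemize}
Bands may be empty. Hence rows of $\Id$'s and columns of $\id$'s can be inserted or deleted without changing $\chi_M$.

\subsection{Equivalences}

A \emph{strong morphism} is a morphism of intercategories with invertible comparisons. Thus it is a strong double functor in each direction and is compatible with the four interchangers.

\begin{definition}
A \emph{transversal equivalence} is a strong morphism which is the identity on $\mathbf O$, and is fully faithful and surjective up to isomorphism on $\mathbf H$, $\mathbf V$ and $\mathbf S$.

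A \emph{cover} is a strict morphism $\C\to\B$ which is the identity on $\mathbf O$, has sections on the categories $\mathbf H$ and $\mathbf V$, and is such that a basic cell (cube) of $\C$ is just a basic cell (cube) of $\B$ with a lifting of its edges (lateral faces).

We say that $\B$ is \emph{modelled by} $\B'$ if there are a cover $\C\to\B$ and a transversal equivalence $\C\to\B'$.
\end{definition}

We shall use the following form of transport of structure.

\begin{lemma}\label{transport}
Let $\B$ be an intercategory and let $\HH'\to\HH$, $\VV'\to\VV$ be strong double functors which are the identity on $\mathbf O$. Let $T$ be a class whose elements $t$ have a frame in $\HH',\VV'$ and a value $|t|$, a basic cell of $\B$ with the image frame. Suppose given operations $\circ,\bu,\id,\Id$ on $T$ with the usual frames, and isomorphisms
\[
|s\circ t|\cong|s|\circ|t|,\qquad |s\bu t|\cong|s|\bu|t|,\qquad |\id|\cong\id,\qquad|\Id|\cong\Id
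\]
whose lateral faces are the comparisons of the double functors or identities, as appropriate. Define a cube $s\to t$ to be four lateral cells together with a cube $|s|\to|t|$ over their images. Then there is a unique intercategory structure for which $|-|$ is a strong morphism with these comparisons.
\end{lemma}

\begin{proof}
The value of each composite of cubes, constraint and interchanger is forced by a naturality or coherence diagram whose comparison arrows are invertible. It has the correct lateral faces because the double functors are strong. The axioms follow from those of $\B$, since a cube is determined by its lateral faces and its value.
\end{proof}

Suppose a transversal equivalence is the identity on $\HH$ and $\VV$, and reaches every basic cell up to special isomorphism. Choosing preimages then gives a transversal equivalence in the other direction, whose comparisons are forced in the same way.

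\section{Gray categories and their quintets}\label{gray}

\subsection{Transversal Gray categories}

\begin{definition}
A \emph{transversal Gray category} is a globular semistrict intercategory in which $\chi(\id,b;c,d)$ and $\chi(a,b;c,\id)$ are always identities.
\end{definition}

The colax case of the theorem in \cite[Section 5.4]{GP} says that true Gray categories are the same thing as laterally discrete transversal Gray categories. The $1$-, $2$- and $3$-cells become the vertical arrows, basic cells and cubes. We make this identification, and it is the only part of that theorem we use.

Let $\A$ be a transversal Gray category. We compose vertical arrows by juxtaposition, write $X:p\Rightarrow q$ for a basic cell with left edge $p$ and right edge $q$, and put $aXb=\id_a\bu X\bu\id_b$. This \emph{whiskering} is strictly associative and preserves $\circ$ and $\id$. For vertically composable $X:p\Rightarrow q$ and $Y:r\Rightarrow s$ we have $X\bu Y=pY\circ Xs$, and a natural special cube
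\[
\xi_{X,Y}=\chi(X,\id;\id,Y):pY\circ Xs\to Xr\circ qY.
\]
Rules (R) and (C) give $\chi(a,b;c,d)=1\circ\xi_{a,d}\circ1$ and Gray's identities:
\begin{gather*}
\xi_{X\circ X',Y}=(1\circ\xi_{X',Y})\cdot(\xi_{X,Y}\circ1),\qquad
\xi_{X,Y\circ Y'}=(\xi_{X,Y}\circ1)\cdot(1\circ\xi_{X,Y'}),\\
\xi_{aX,Yb}=a\,\xi_{X,Y}\,b,\qquad \xi_{Xa,Y}=\xi_{X,aY},\qquad \xi_{\id,Y}=1,\qquad\xi_{X,\id}=1 .
\end{gather*}

The intercategory $\A_s$ of \emph{quintets} is defined as in \cite{GP}. Both of its lateral double categories are the vertical double category of $\A$. A basic cell with top $f$, bottom $g$, left edge $k$ and right edge $k'$ is a cell $\alpha:kg\Rightarrow fk'$ of $\A$. A cube consists of four lateral cells and a cube of $\A$ whose left and right faces are their composites. We write $|$ and $/$ for the two compositions of $\A_s$. Throughout the paper, a $2\times2$ array will have its edges named as follows:
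\begin{equation}\label{names}
\begin{array}{ccccc}
&f&&f'&\\ k&\alpha&k'&\alpha'&k''\\ &g&&g'&\\ l&\beta&l'&\beta'&l''\\ &h&&h'&
\end{array}
\end{equation}
Then $\alpha|\alpha'=\alpha g'\circ f\alpha'$ and $\alpha/\beta=k\beta\circ\alpha l'$, and likewise for cubes. The identities are the cells $\id$ of $\A$, and the interchanger is $1\circ\xi_{\alpha,\beta'}\circ1$.

This is a semistrict intercategory. The compositions are strict by the properties of whiskering, and the unit axioms for $\chi$ hold because $\xi$ is the identity on identities. In the axiom for a $2\times3$ or a $3\times2$ array, Gray's identities expand each side into three instances of $\xi$. The two sides differ only in the order of two instances which act on disjoint factors.

\subsection{The main theorem}

\begin{definition}
A \emph{system of companions} in $\B$ is a category $\mathbf D$ with functors $v:\mathbf D\to\mathbf V$, $h:\mathbf D\to\mathbf H$ and $\eta,\ep:\mathbf D\to\mathbf S$ having the faces
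\[
\begin{array}{ccc}&\id&\\ \Id&\eta&v\\ &h&\end{array}
\qquad\qquad
\begin{array}{ccc}&h&\\ v&\ep&\Id\\ &\id&\end{array}
\]
together with natural isomorphisms $u:\Id_h\to\eta\circ\ep$ and $c:\eta\bu\ep\to\id_v$ whose lateral faces are unit constraints or identities. We say that $\B$ \emph{has companions} if there is such a system in which $v$ and $h$ have sections.
\end{definition}

No equations are imposed on $u$ and $c$. If $\B$ is laterally discrete, then $\mathbf D$ can be taken to be discrete. The condition then says only that each horizontal arrow and each vertical arrow has a companion up to isomorphism.

\begin{definition}
$\B$ satisfies the \emph{weak Gray condition} if it is normal and $\chi(a,b;c,d)$ is invertible whenever $a$ or $d$ is isomorphic to a cell $\id_v$ or $\Id_h$.
\end{definition}

For invariant $\B$ it is enough to ask this when $a$ or $d$ is equal to an identity, since the neighbouring cells can be transported.

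\begin{theorem}\label{main}
Let $\B$ be an intercategory.
\begin{enumerate}
\item If $\B$ has companions and satisfies the weak Gray condition, then it is modelled by $\A_s$ for some transversal Gray category $\A$. If $\B$ is laterally discrete, $\A$ can be taken to be a true Gray category.
\item If $\B$ is invariant, these two properties are also necessary for $\B$ to be modelled by some $\A_s$.
\item If $\B$ is invariant and has the two properties, there is moreover a strong morphism $\A_s\to\B$ which is the identity on $\mathbf O$, is surjective on arrows and lateral cells, and is an equivalence on the category of basic cells and special cubes of each frame.
\end{enumerate}
\end{theorem}

Parts (1) and (3) are proved in Section \ref{end}. Part (2) is contained in the following result.

\begin{proposition}\label{necessary}
Let $\B$ be invariant and let $\A$ be a transversal Gray category. If $\B$ is modelled by $\A$ or by $\A_s$, it satisfies the weak Gray condition. In the second case it has companions.
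\end{proposition}

\begin{proof}
Let $\C\to\B$ be the cover and $K$ the transversal equivalence. Note that $\C$ is invariant. By naturality, $\xi_{X,Y}$ is invertible when $X$ or $Y$ is isomorphic to an identity. So $\A$ and $\A_s$ satisfy the weak Gray condition. So does $\C$, because $K$ preserves interchangers and identities up to isomorphism and reflects invertibility. Every instance of $\mu,\delta,\tau$ in $\B$ lifts to $\C$, and an array with an identity in one corner lifts to such an array. Hence $\B$ satisfies the condition.

Now let $K:\C\to\A_s$. In $\A_s$ every arrow $p$ is its own companion, naturally in $p$, with $\eta_p$ and $\ep_p$ both given by $\id_p$. Let $\mathbf D$ be the category of triples consisting of a vertical arrow $v$ of $\C$, a horizontal arrow $h$ of $\C$, and an isomorphism $Kh\cong Kv$. Its two projections are fully faithful and surjective on objects, so they have sections.

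For each triple, essential surjectivity and invariance give cells $\eta,\ep$ of $\C$ with the required frames, and isomorphisms $K\eta\cong\eta_{Kv}$, $K\ep\cong\ep_{Kv}$ lying over the given isomorphism and the unit comparisons of $K$. Since $K$ is fully faithful, $\eta$ and $\ep$ extend to functors. For the same reason the equations $\eta_p|\ep_p=\Id$ and $\eta_p/\ep_p=\id$ lift to natural isomorphisms $u$ and $c$. The image of this system in $\B$ is as required.
\end{proof}

\section{Semistrict models}\label{semi}

\subsection{Paths and words}

A \emph{presentation} of a weak double category $\VV$ is a strict double category $\QQ$, whose arrows are the paths in a graph of \emph{letters}, with a strong double functor $\QQ\to\VV$ subject to the following conditions. It is the identity on $\mathbf O$. It sends a path to the left-bracketed composite of the images of its letters, with the canonical comparisons. On the category of arrows and cells, it has a section whose values are paths of length at most one.

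A functor $\mathbf D\to\mathbf V$ with a section gives two presentations, both with the objects of $\mathbf D$ as letters. In $\PP(\mathbf D)$ a cell is a path of morphisms of $\mathbf D$, a path of length zero being a transversal arrow. In $\PP^+(\mathbf D)$ a cell is any cell of $\VV$ between the composites. The horizontal double category of a globular intercategory has a presentation with no letters.

A \emph{word} is a bracketed composite of letters and formal identities. Words are the arrows of a weak double category, whose cells are the cells of $\QQ$ between the underlying paths. By Mac Lane's coherence theorem, evaluation of words is a strict double functor to $\VV$, and it has a section on the category of arrows and cells.

\subsection{Making the compositions strict}

\begin{proposition}\label{rectify}
Let $\B$ be normal, and suppose that it is invariant or has companions. Let $\PP$ and $\QQ$ be presentations of $\HH$ and $\VV$. Then $\B$ is modelled by a semistrict intercategory $\B'$ with lateral double categories $\PP$ and $\QQ$. If $\B$ satisfies the weak Gray condition, so does $\B'$.
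\end{proposition}

\begin{proof}
Let $\C\to\B$ be the cover whose arrows are the words. Its basic cells are those of $\B$ with their edges labelled by words. A \emph{congruence} is an isomorphism of basic cells of $\C$ whose lateral faces are identities in $\PP$ and $\QQ$. A \emph{loose array} is a rectangular array of cells of $\C$ in which adjacent labels have the same underlying path.

\medskip\noindent\emph{Step 1. Every loose array is congruent, entry by entry, to an array of $\C$.}
If $\B$ is invariant, replace each cell by a congruent one with left-bracketed labels.

Suppose instead that $\B$ has companions. Let $w,w'$ be vertical words with the same path $f_1\dots f_n$. Write $w_\ast$ for a word of the same shape as $w$ whose leaves are all identities. For $0\le j\le n$, let $w_j$ be the word of the shape of $w'\bu w$ which has $f_1,\dots,f_j$ in their places in $w'$, has $f_{j+1},\dots,f_n$ in their places in $w$, and has identities elsewhere. Thus $w_0=w'_\ast\bu w$ and $w_n=w'\bu w_\ast$.

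Choose a companion $h$ of the value of $f_j$, with cells $\eta,\ep$. Form the vertical composite $\kappa_j$ in $\B$, of the same shape as $w_j$, which has $\eta$ at the place of $f_j$ in $w'$, $\ep$ at its place in $w$, $\Id_h$ at the leaves between these two, and horizontal identities at all other leaves. Label its left and right edges by $w_{j-1}$ and $w_j$, and its top and bottom by formal identities. The vertical constraints, $c$ and $\mu$ give an isomorphism $\kappa_j\cong\id_{w_j}$, and this is a congruence by Mac Lane's theorem. So for any $N>n$ the left-bracketed composite
\[
\kappa=\kappa_1\circ\dots\circ\kappa_n\circ\id\circ\dots\circ\id\qquad(N\text{ factors})
\]
is congruent to a horizontal identity. It has left edge $w'_\ast\bu w$ and right edge $w'\bu w_\ast$. Its top and bottom are a word $z$ of identities whose shape depends only on $N$.

Now consider the seam between columns $j$ and $j+1$ of a loose array. In a given row, let $w$ and $w'$ be the labels on its left and right sides. On top of each cell of this row in columns $\le j$, compose a stack of vertical identities of the shape of $w'$. Below each of the other cells of the row, compose a stack of the shape of $w$. The labels at the seam are now $w'_\ast\bu w$ and $w'\bu w_\ast$. Compose the cell in column $j$ with $\kappa$ on its right. Do this in every row, with the same $N$.

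Each cell has been replaced by a congruent one, and the labels now agree along the seam. Labels that agreed before still agree. Indeed, the two sides of any other vertical seam were padded alike, and the only change to the horizontal labels is that all those in column $j$ were composed with $z$. The transposed construction, using $u$ and $\delta$, repairs a horizontal seam. After finitely many steps all seams are repaired.

\medskip\noindent\emph{Step 2. Passing to paths.}
Let $\B^\flat$ have the lateral double categories $\PP,\QQ$ and the basic cells and cubes of $\C$, each label being replaced by its path. Its arrays are the loose arrays and its special isomorphisms are the congruences. To compose two cells of $\B^\flat$, choose a congruent pair composable in $\C$ (the same pair, if possible) and compose there. Compose cubes by conjugating with the chosen congruences. For identities use those on the left-bracketed words, which are canonically congruent to the identities on any other words with the same paths.

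By Step 1, for each size the arrays of $\C$ form a full subcategory of the arrays of $\B^\flat$ which reaches every object up to special isomorphism. So the constraints and interchangers of $\C$ extend uniquely by naturality, and the axioms extend with them. We obtain a normal intercategory $\B^\flat$ and a transversal equivalence $\C\to\B^\flat$. Every instance of $\chi$ in $\B^\flat$ is conjugate to one in $\C$ at congruent arguments, so the weak Gray condition is inherited.

\medskip\noindent\emph{Step 3. Passing to terms.}
We adapt the usual strictification of duoidal categories (compare \cite{BaM}). Define two kinds of atom by simultaneous induction. A \emph{horizontal atom} is one of the following:
\begin{itemize}
\item a basic cell of $\B^\flat$;
\item a symbol $\Id_f$, where $f$ is a horizontal letter;
\item a vertically composable string of at least two vertical atoms, not all of the form $\id_f$.
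\end{itemize}
\emph{Vertical atoms} are defined by transposition. A \emph{term} is an atom, or a symbol $\Id_p$ or $\id_q$ for a path $p$ or $q$. We identify $\Id_p$ with $\id_q$ when both paths are empty at the same object.

Read $\id_q$ as the empty horizontal string at $q$, and $\Id_p$ as the string of the symbols of its letters. Then terms correspond bijectively to composable horizontal strings of horizontal atoms. In the same way they correspond to vertical strings. Concatenation gives two strictly associative and unitary compositions, with $\Id_p\circ\Id_{p'}=\Id_{pp'}$ and $\id_q\bu\id_{q'}=\id_{qq'}$.

Define the value $|t|$ of a term recursively. Basic cells and the symbols $\Id_p,\id_q$ stand for themselves, the common unit has value $\Id_{\id}$, and the remaining strings are composed from the left. If $t$ corresponds to the horizontal string $(t_1,\dots,t_n)$, there is a special isomorphism from $|t|$ to the left-bracketed composite of the $|t_i|$. It is the identity unless $t=\Id_p$. In that case it is the iterated $\delta$, or $\tau$ if $p$ is empty. Vertically there are similar isomorphisms, made from $\mu^{-1}$.

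Together with the canonical rebracketings, these provide the comparisons required by Lemma \ref{transport}. Let $\B'$ be the resulting intercategory. Its associativity and unit constraints are identities by Mac Lane's theorem. Its $\mu,\delta,\tau$ are identities by coherence for the strong double functors $\id$ and $\Id$ of $\B^\flat$. The morphism $|-|:\B'\to\B^\flat$ is a transversal equivalence, so $\B'$ inherits the weak Gray condition. Regarding each basic cell as a term gives a transversal equivalence $\B^\flat\to\B'$.
\end{proof}

\section{The colax and lax cases}\label{colax}

\subsection{Strings of cells}

\begin{proposition}\label{strings}
Let $\B$ be globular and semistrict, and satisfy the weak Gray condition. Then there are a transversal Gray category $\A$ with the same vertical double category, and transversal equivalences $|-|:\A\to\B$ and $[-]:\B\to\A$.
\end{proposition}

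\begin{proof}
A basic cell $X:p\Rightarrow q$ of $\A$ is a horizontally composable string $(x_1,\dots,x_m)$ of cells of $\B$, possibly empty. Its value is $|X|=x_1\circ\dots\circ x_m$. Horizontal composition is concatenation, and the identities are the empty strings. Whisker strings entry by entry, and for $Y:r\Rightarrow s$ put $X\bu Y=pY\circ Xs$. These operations are strictly associative and unitary.

The comparisons for $\circ$, $\id$ and $\Id$ are identities. The comparison $\gamma_{X,Y}:|X|\bu|Y|\to|X\bu Y|$ is the interchanger of the first of the arrays
\[
\begin{pmatrix}\id&X\\Y&\id\end{pmatrix},\qquad
\begin{pmatrix}\id&\id&X\\ \id&Y&\id\\ Z&\id&\id\end{pmatrix},
\]
where a string occupies as many columns as it has entries. Removing columns one at a time by (C), first on the left and then on the right, factors $\gamma_{X,Y}$ into instances of $\chi(\id,b;c,d)$ and $\chi(a,b;c,\id)$. So it is invertible, and Lemma \ref{transport} gives an intercategory $\A$.

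By (R), both composites $|X|\bu|Y|\bu|Z|\to|X\bu Y\bu Z|$ are the interchanger of the second array. So the vertical associativity constraint of $\A$ is the identity. The other constraints, and $\mu,\delta,\tau$, are identities because $\chi_M=1$ when $M$ has at most one row or column.

The interchanger $\chi^{\A}$ at $(X,X';Y,Y')$ is determined by
\[
\chi^{\A}\cdot\gamma_{X\circ X',Y\circ Y'}=(\gamma_{X,Y}\circ\gamma_{X',Y'})\cdot\chi(|X|,|X'|;|Y|,|Y'|).
\]
If $X$ or $Y'$ is empty, (C) says that the right-hand side is $\gamma_{X\circ X',Y\circ Y'}$, so $\chi^{\A}=1$. Thus $\A$ is a transversal Gray category. Every string $X$ is specially isomorphic to the one-entry string $[\,|X|\,]$, which gives the two equivalences.
\end{proof}

We record two consequences of the construction. For one-entry strings, the last equation reads
\begin{equation}\label{xi}
\xi_{[x],[y]}\cdot\chi(\id,x;y,\id)=\chi(x,\id;\id,y).
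\end{equation}
Next, let $\theta:[x]\to Y$ be a special cube of $\A$. By naturality of $\gamma$ and (R), its whiskering in $\A$ is
\begin{equation}\label{whisker}
a\theta b=\chi_{M}\cdot(1_{\id_a}\bu\theta\bu1_{\id_b}),
\end{equation}
where $M$ consists of the row $Y$ with a row of $\id_a$'s above it and a row of $\id_b$'s below it.

\subsection{Globular intercategories}

\begin{theorem}\label{colaxthm}
An invariant globular intercategory $\B$ is modelled by a transversal Gray category $\A$ if and only if it satisfies the weak Gray condition. In that case the cover can be chosen to be a transversal equivalence. Alternatively, if $\B$ is laterally discrete, $\A$ can be chosen to be a true Gray category.
\end{theorem}

\begin{proof}
Necessity is Proposition \ref{necessary}. For sufficiency, apply Propositions \ref{rectify} and \ref{strings}, presenting $\HH$ with no letters. If $\VV$ is presented by $\PP^+(\mathbf V)$, evaluation of words is fully faithful, so the cover is a transversal equivalence. If $\VV$ is presented by $\PP(\mathbf V)$ and $\B$ is laterally discrete, then $\A$ is laterally discrete.
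\end{proof}

\begin{remark}
The lax representation of \cite{GP} has trivial vertical arrows, and its interchanger is the identity when $b$ or $c$ is a vertical identity. Transposing an intercategory while reversing its transversal direction, and then reversing the horizontal direction, turns these conditions into the colax ones. So Theorem \ref{colaxthm} also holds for the lax representation, with $b$ and $c$ in place of $a$ and $d$ in the weak Gray condition.
\end{remark}

\section{The symmetric case}\label{symm}

In Sections \ref{binding} and \ref{folding}, $\B$ is semistrict and satisfies the weak Gray condition.

\subsection{Binding cells}\label{binding}

A \emph{binding pair} consists of cells $\eta,\ep$ with the frames of companion cells, for which there exist special isomorphisms $\eta\circ\ep\cong\Id$ and $\eta\bu\ep\cong\id$. Call a cell $a$ \emph{regular} if $\chi$ is invertible whenever $a$ is its upper left or its lower right argument. Cells isomorphic to identities are regular by assumption. The next lemma takes the place of the whiskering axiom of \cite{GP}.

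\begin{lemma}\label{regular}
Both cells of a binding pair are regular.
\end{lemma}

\begin{proof}
Reversing the horizontal and vertical directions exchanges the two corners, and exchanges the roles of $\eta$ and $\ep$. So it suffices to treat the upper left corner. We use repeatedly that, for a special cube $\theta$, the cube $1_z\circ\theta$ is conjugate to $\theta$ when $z$ is specially isomorphic to a horizontal identity, and similarly for $\bu$. Put $e=\ep\circ\Id_k$.

(i) \emph{The cubes $\omega=\chi(\ep,\Id_k;\id,d)$ and $\chi(\eta,e;c,d)$ are invertible.} Apply (C) in two ways to the first, and (R) in two ways to the second, of the arrays
\[
\begin{pmatrix}\eta&\ep&\Id_k\\ c&\id&d\end{pmatrix},\qquad
\begin{pmatrix}\eta&e\\ \ep&b\\ c&d\end{pmatrix}.
\]
This gives
\begin{align}
(\chi(\eta,\ep;c,\id)\circ1)\cdot\chi(\eta\circ\ep,\Id_k;c,d)&=(1_{\eta\bu c}\circ\omega)\cdot\chi(\eta,e;c,d),\label{one}\\
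\chi(\eta\bu\ep,e\bu b;c,d)\cdot(\chi(\eta,e;\ep,b)\bu1)&=\chi(\eta,e;\ep\bu c,b\bu d)\cdot(1_{\eta\circ e}\bu\chi(\ep,b;c,d)).\label{two}
\end{align}
The left side of \eqref{one} is always invertible. Taking $c=\ep\bu\id$, so that $\eta\bu c\cong\id$, shows that $\omega$ is a split epimorphism. In \eqref{two} take $b=\Id_k$ and $c=\id$. The left side is invertible and $\eta\circ e\cong\Id$, so $\omega$ is a split monomorphism. Hence $\omega$ is invertible. Now \eqref{one} shows that $\chi(\eta,e;c,d)$ is invertible for every $c$.

(ii) \emph{The cube $\chi(\ep,b;c,d)$ is invertible.} Let $k$ be the top of $b$. By (i), the other three interchangers in \eqref{two} are invertible.

(iii) \emph{The cube $\chi(\eta,b;c,d)$ is invertible.} Let $k$ be the bottom of $b$, and put $b'=\eta\circ b$. The invertible cube $\chi(\eta,b;\ep,\Id_k)$ shows that $b$ is specially isomorphic to $b'\bu e$. Rule (R), applied to the array with rows $(1,b')$, $(\eta,e)$, $(c,d)$, gives
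\[
\chi(\eta,b'\bu e;c,d)\cdot(\chi(1,b';\eta,e)\bu1)=\chi(1,b';\eta\bu c,e\bu d)\cdot(1\bu\chi(\eta,e;c,d)).
\]
The last three interchangers are invertible, hence so is the first.
\end{proof}

\begin{lemma}\label{arrays}
If all entries of $M$ are regular, then $\chi_M$ is invertible. So is $\chi_{M'}$, for any $M'$ obtained from $M$ by composing adjacent columns row by row.
\end{lemma}

\begin{proof}
Remove rows from the top by (R), and then columns from the left by (C). This factors $\chi_M$ into instances of $\chi$ whose upper left argument is an entry of $M$. The second assertion follows from the first and (C).
\end{proof}

\subsection{Folding}\label{folding}

Suppose now that both lateral double categories of $\B$ are $\PP(\mathbf D)$. Suppose also that each letter $f$ has a binding pair $\eta_f,\ep_f$ with $v=h=f$, and special isomorphisms $u_f,c_f$, all natural in $\mathbf D$.

For a path $p=f_1\dots f_n$ form two $n\times n$ \emph{staircases}. The first has the $\eta_{f_i}$ on its diagonal, $\Id$'s below it and $\id$'s above it. The second has the $\ep_{f_i}$ on its diagonal, $\Id$'s above it and $\id$'s below it. Their $i$th rows have the composites
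\[
\Id_{f_1\dots f_{i-1}}\circ\eta_{f_i}\qquad\text{and}\qquad\ep_{f_i}\circ\Id_{f_{i+1}\dots f_n}.
\]
Let $\eta_p$ and $\ep_p$ be the vertical composites of these rows. They are functorial in $p$.

\emph{Inside an array}, the symbols $\eta_p$ and $\ep_p$ will stand for these columns of $n$ cells, left uncomposed. A displayed row containing one of them is thus a block of $n$ rows. In such a block, $\id$ stands for the column of the $\id_{f_i}$, and an entry $\Id_q$ or $1$ is repeated $n$ times. With $\circ$ taken row by row, we have equalities of columns
\begin{equation}\label{stack}
\eta_{pq}=\begin{pmatrix}\eta_p\\ \Id_p\circ\eta_q\end{pmatrix},\qquad
\ep_{pq}=\begin{pmatrix}\ep_p\circ\Id_q\\ \ep_q\end{pmatrix}.
\end{equation}

In some blocks, $\eta_p$ is followed by $\ep_p$ and all the other entries are identities. Each row of such a block has a composite $\Id\circ\eta_{f_i}\circ\ep_{f_i}\circ\Id$, which receives the cube $1\circ u_{f_i}\circ1$ from a vertical identity. For an array $M$, let $\langle M\rangle$ be $\chi_M$ preceded by all these cubes. Its domain is the vertical composite of the remaining rows. It is special and natural in the data of $M$.

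Rule (C) and naturality give the following. If $M$ is cut into two vertical bands $M_1,M_2$, then
\begin{equation}\label{cut}
\langle M\rangle=(\langle M_1\rangle\circ\langle M_2\rangle)\cdot\langle M'\rangle .
\end{equation}
Here $M'$ is the two-column array of row composites, from which we delete the blocks whose $\eta_p$ and $\ep_p$ lie on the same side of the cut. The cubes $u$ of those blocks are counted in $\langle M_1\rangle$ or $\langle M_2\rangle$.

\begin{lemma}\label{paths}
The cells $\eta_p,\ep_p$ form a binding pair, with isomorphisms natural in $p$.
\end{lemma}

\begin{proof}
All entries of the staircases are regular, so Lemma \ref{arrays} applies. Placing the staircases side by side shows that $\langle\eta_p\ \ \ep_p\rangle:\Id_p\to\eta_p\circ\ep_p$ is invertible. Placing the first above the second gives an array with invertible interchanger, whose rows compose to $\eta_p\bu\ep_p$. Its $j$th column has the composite $\id\bu\eta_{f_j}\bu\ep_{f_j}\bu\id\cong\id_p$.
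\end{proof}

The cells and cubes of $\B$ whose top and bottom are horizontal identities form a globular intercategory. Let $\A$ be the transversal Gray category which Proposition \ref{strings} associates to it. For a cell $\alpha$ with top $f$ and bottom $g$, put
\[
G\alpha=\eta_f\bu\alpha\bu\ep_g ,
\]
and define $G$ on cubes by the same formula. We regard $G\alpha$ as a one-entry string, and so as a basic cell of $\A_s$ with the same frame as $\alpha$.

\begin{proposition}\label{fold}
$G$ is a transversal equivalence $\B\to\A_s$ which is the identity on the lateral double categories. It reaches every quintet up to special isomorphism.
\end{proposition}

\begin{proof}
We name edges as in \eqref{names}.

\medskip\noindent\emph{Step 1. $G$ is an equivalence over the category of frames.}
The functor $\alpha\mapsto\eta_f\bu\alpha$ takes values in the cells with trivial top whose right edge is given as a composite $fk'$. It has the inverse $x\mapsto x\circ(\ep_f\bu\id_{k'})$. Indeed, Lemma \ref{paths} and the invertible cubes $\chi(\eta_f,\ep_f;\alpha,\id)$ and $\chi(1,\eta_f;x,\ep_f\bu\id)$ give natural special isomorphisms
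\[
\alpha\cong(\eta_f\bu\alpha)\circ(\ep_f\bu\id),\qquad \eta_f\bu\bigl(x\circ(\ep_f\bu\id)\bigr)\cong x .
\]
Dually, $x\mapsto x\bu\ep_g$ has the inverse $y\mapsto(\id_k\bu\eta_g)\circ y$. Finally, passing to one-entry strings is an equivalence.

\medskip\noindent\emph{Step 2. The comparisons.} Define
\[
\theta_{\alpha,\alpha'}=\left\langle\begin{matrix}\eta_f&\id\\ \Id_f&\eta_{f'}\\ \alpha&\alpha'\\ \ep_g&\Id_{g'}\\ \id&\ep_{g'}\end{matrix}\right\rangle,
\qquad\qquad
\sigma_{\alpha,\beta}=\left\langle\begin{matrix}1&\eta_f\\ \id&\alpha\\ \eta_g&\ep_g\\ \beta&\id\\ \ep_h&1\end{matrix}\right\rangle .
\]
Reading off rows and columns, and using \eqref{stack}, we see that these are natural special cubes
\begin{align*}
\theta_{\alpha,\alpha'}&:G(\alpha\circ\alpha')\to(G\alpha)g'\circ f(G\alpha')=G\alpha\,|\,G\alpha',\\
\sigma_{\alpha,\beta}&:G(\alpha\bu\beta)\to k(G\beta)\circ(G\alpha)l'=G\alpha\,/\,G\beta .
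\end{align*}

Both are invertible. For $\theta$, use (R) to merge the two upper blocks and the two lower blocks. These merges are invertible by Lemma \ref{arrays}, applied to the staircases of $ff'$ and $gg'$. There remains a $3\times2$ array whose upper left and lower right entries are the composite cells $\eta_f$ and $\ep_{g'}$. These are regular by Lemmas \ref{paths} and \ref{regular}, so its interchanger is invertible by (R).

For $\sigma$, merging the middle block is invertible by Lemma \ref{arrays}. Merging the rows above it, and those below it, is the identity, since one column consists of $\id$'s. There remains a $3\times2$ array with identities in the same two corners.

By \eqref{whisker} and (R), whiskering $\theta$ or $\sigma$ in $\A$ amounts to adding rows of $\id$'s above and below its array. We use this without further mention.

\medskip\noindent\emph{Step 3. Associativity.}
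Let $\alpha''$ lie to the right of $\alpha'$, with top $f''$ and bottom $g''$. Let $\zeta$ lie below $\beta$, with bottom $i$. Consider
\[
N_1=\begin{pmatrix}
\eta_f&\id&\id\\ \Id_f&\eta_{f'}&\id\\ \Id_f&\Id_{f'}&\eta_{f''}\\ \alpha&\alpha'&\alpha''\\
\ep_g&\Id_{g'}&\Id_{g''}\\ \id&\ep_{g'}&\Id_{g''}\\ \id&\id&\ep_{g''}
\end{pmatrix},\qquad
N_2=\begin{pmatrix}
1&1&\eta_f\\ \id&\id&\alpha\\ 1&\eta_g&\ep_g\\ \id&\beta&\id\\ \eta_h&\ep_h&1\\ \zeta&\id&\id\\ \ep_i&1&1
\end{pmatrix}.
\]
Cut $N_1$ after its second column. By \eqref{stack}, the array of row composites is that of $\theta_{\alpha\circ\alpha',\alpha''}$. After deleting rows of $\Id$'s, the left band is that of $\theta_{\alpha,\alpha'}\,g''$. Cutting after the first column gives in the same way $\theta_{\alpha,\alpha'\circ\alpha''}$ and $f\,\theta_{\alpha',\alpha''}$. So by \eqref{cut},
\[
(\theta_{\alpha,\alpha'}\,|\,1)\cdot\theta_{\alpha\circ\alpha',\alpha''}=\langle N_1\rangle=(1\,|\,\theta_{\alpha',\alpha''})\cdot\theta_{\alpha,\alpha'\circ\alpha''}.
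\]

Cut $N_2$ after its first column. The right band is the array of a whiskering of $\sigma_{\alpha,\beta}$. In the array of row composites the third block is deleted, so that the rows $(\id,\alpha)$ and $(\id,\beta)$ become adjacent. Merging them is the identity and leaves the array of $\sigma_{\alpha\bu\beta,\zeta}$. The other cut is symmetric, and so
\[
(\sigma_{\alpha,\beta}\,/\,1)\cdot\sigma_{\alpha\bu\beta,\zeta}=\langle N_2\rangle=(1\,/\,\sigma_{\beta,\zeta})\cdot\sigma_{\alpha,\beta\bu\zeta}.
\]

\medskip\noindent\emph{Step 4. Interchange.} We must prove that
\begin{equation}\label{inter}
(1\circ\xi_{G\alpha,G\beta'}\circ1)\cdot(\theta_{\alpha,\alpha'}/\theta_{\beta,\beta'})\cdot\sigma_{\alpha\circ\alpha',\beta\circ\beta'}
=(\sigma_{\alpha,\beta}|\sigma_{\alpha',\beta'})\cdot\theta_{\alpha\bu\beta,\alpha'\bu\beta'}\cdot G\chi .
\end{equation}
Consider
\[
L_1=\begin{pmatrix}
1&1&\eta_f&\id\\ 1&1&\Id_f&\eta_{f'}\\ \id&\id&\alpha&\alpha'\\ \eta_g&\id&\ep_g&\Id_{g'}\\
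\Id_g&\eta_{g'}&\id&\ep_{g'}\\ \beta&\beta'&\id&\id\\ \ep_h&\Id_{h'}&1&1\\ \id&\ep_{h'}&1&1
\end{pmatrix},\qquad
L_2=\begin{pmatrix}
1&\eta_f&\id&\id\\ 1&\Id_f&1&\eta_{f'}\\ \id&\alpha&\id&\alpha'\\ \eta_g&\ep_g&1&\Id_{g'}\\
\Id_g&1&\eta_{g'}&\ep_{g'}\\ \beta&\id&\beta'&\id\\ \ep_h&1&\Id_{h'}&1\\ \id&\id&\ep_{h'}&1
\end{pmatrix}.
\]
Cut $L_1$ down the middle. By \eqref{stack}, the row composites form the array of $\sigma_{\alpha\circ\alpha',\beta\circ\beta'}$. The two bands are those of $k\,\theta_{\beta,\beta'}$ and $\theta_{\alpha,\alpha'}\,l''$. Hence the left side of \eqref{inter} is $(1\circ\xi_{G\alpha,G\beta'}\circ1)\cdot\langle L_1\rangle$.

Cut $L_2$ down the middle. The bands are those of $\sigma_{\alpha,\beta}\,h'$ and $f\,\sigma_{\alpha',\beta'}$. In the array of row composites the fourth and fifth blocks are deleted, so that the rows $(\alpha,\alpha')$ and $(\beta,\beta')$ become adjacent. Merging them by (R) contributes $G\chi$ and leaves the array of $\theta_{\alpha\bu\beta,\alpha'\bu\beta'}$. Hence the right side of \eqref{inter} is $\langle L_2\rangle$.

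Finally, composing the two middle columns row by row gives the same three-column array $L$ from $L_1$ and from $L_2$. In each of these middle bands, the upper four blocks have one column of $\id$'s, and so do the lower four. So (C) and (R) give
\[
\langle L_1\rangle=(1\circ\chi(\id,G\alpha;G\beta',\id)\circ1)\cdot\langle L\rangle,\qquad
\langle L_2\rangle=(1\circ\chi(G\alpha,\id;\id,G\beta')\circ1)\cdot\langle L\rangle .
\]
Equation \eqref{inter} now follows from \eqref{xi}.

\medskip\noindent\emph{Step 5. Units.}
We use Saavedra's argument that units are determined by the multiplication (see \cite{Ko}). Put $e=G(\Id_p)$ and $\sigma_0=\sigma_{\Id,\Id}:e\to e/e$. Lemma \ref{paths} gives a natural special isomorphism $j:e\to\Id_p$. For a special isomorphism $\iota:e\to\Id_p$ we have $\iota/1_e=1_e/\iota$, as one sees by composing with $\iota$. The conditions
\begin{equation}\label{unit}
(\iota/\iota)\cdot\sigma_0=\iota,\qquad (\iota/1_e)\cdot\sigma_0=1_e,\qquad \iota\cdot(1_e/j)\cdot\sigma_0=j
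\end{equation}
are equivalent. The last shows that they have a unique solution $\iota_p$, which is natural in $p$.

Associativity at $(\Id,\Id,\beta)$, with the invertible $\sigma_{\Id,\beta}$ cancelled, gives $\sigma_0/1=1_e/\sigma_{\Id,\beta}$. Composing with $1_e/\iota/1$ gives $1_e/((\iota/1)\cdot\sigma_{\Id,\beta})=1$. Since $e\cong\Id$, this is the left unit axiom. The right one is symmetric. In the same way, the evident isomorphism $G(\id_p)\cong\id_p$ yields horizontal unit comparisons $\iota'_p$.

Evaluate \eqref{inter} at the array with both rows equal to $(\Id_p,\Id_q)$, and compose with the $\iota$'s. The interchangers become identities. The result says that $(\iota_p|\iota_q)\cdot\theta$ satisfies the first equation of \eqref{unit}. So it equals $\iota_{pq}$, which is compatibility with $\delta$. The transposed argument gives $(\iota'_p/\iota'_q)\cdot\sigma=\iota'_{pq}$, which is compatibility with $\mu$. For empty $p$ and $q$, this last equation says that $\iota'$ satisfies \eqref{unit}. So $\iota'=\iota$ on empty paths, which is compatibility with $\tau$.
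\end{proof}

\subsection{Proof of the main theorem}\label{end}

\begin{proof}[Proof of Theorem \ref{main}(1) and (3)]
Let $\mathbf D$ be a system of companions in $\B$ for which $v$ and $h$ have sections. Then $\PP(\mathbf D)$ presents both $\HH$ and $\VV$. Proposition \ref{rectify} gives a cover $\C\to\B$ and a transversal equivalence $\C\to\B'$, where $\B'$ is semistrict and satisfies the weak Gray condition.

For a letter $f$, label the edges of its cells $\eta$ and $\ep$ by the one-letter word $f$ and by formal identities. Then $u$ and $c$ become congruences. So the images of these cells in $\B'$ are binding pairs, naturally in $\mathbf D$. Proposition \ref{fold} gives a transversal equivalence $\B'\to\A_s$, and $\B$ is modelled by $\A_s$.

If $\B$ is laterally discrete, take $\mathbf D$ discrete. Then $\PP(\mathbf D)$ has only identity cells, so $\A$ is a true Gray category.

Now let $\B$ be invariant. For each basic cell of $\B^\flat$ choose a congruent one with left-bracketed labels, and take its underlying cell in $\B$. This defines a morphism $\B^\flat\to\B$ extending the two presentations. Its comparisons are composites of the chosen congruences, and they are coherent by naturality. It is surjective on arrows and lateral cells, and is an equivalence on each frame. Precede it by $|-|:\B'\to\B^\flat$ and by an inverse of $G$ to obtain (3).
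\end{proof}

\begin{remark}
If $\B$ is laterally discrete, a morphism as in (3) preserves identity arrows. It therefore restricts to a morphism of the same kind from $\A$ to the globular part of $\B$. In this sense $\B$ determines $\A$ up to equivalence.
\end{remark}

\section{Examples}\label{examples}

\subsection{Spans of spans}

\begin{corollary}
An intercategory with companions whose interchangers are all invertible is modelled by the quintets of a transversal Gray category with invertible $\xi$. This applies to $\mathsf{Span}^2\mathbf C$ for any category $\mathbf C$ with pullbacks, and in particular to the intercategory of sets of \cite{GP}.
\end{corollary}

\begin{proof}
The intercategory $\B'$ of Proposition \ref{rectify} inherits invertible interchangers, so $\xi$ is invertible by \eqref{xi} and naturality. The interchangers of $\mathsf{Span}^2\mathbf C$ are invertible \cite[Section 6.2]{GP}. A span $A\leftarrow S\to B$ is its own companion. For $\eta$ and $\ep$ take the spans of spans with middle object $S$, mapping by identities to the two copies of $S$ in the frame. The isomorphisms $u$ and $c$ come from $S\times_SS\cong S$, and all of this is natural in the span.
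\end{proof}

\subsection{Locally cubical bicategories}

Let $\B$ be globular. A \emph{quintet} in $\B$ consists of four vertical arrows and a basic cell $k\bu g\Rightarrow f\bu k'$. Cubes of quintets are defined as for $\A_s$. A locally cubical bicategory is a globular intercategory with invertible interchangers and only identity transversal arrows. The possibility that its quintets form an intercategory is raised, but not settled, in \cite[Section 3.5]{GP}. (The cells there point the other way, which amounts to reversing the horizontal direction of $\B$.)

\begin{corollary}
Let $\B$ be invariant and globular, and satisfy the weak Gray condition. Then the quintets in $\B$ form an intercategory with both lateral double categories equal to $\VV$. In particular this holds for every invariant locally cubical bicategory.
\end{corollary}

\begin{proof}
Take the span of transversal equivalences $\B\leftarrow\C\to\A$ of Theorem \ref{colaxthm}, so that the vertical double category of $\A$ is $\PP^+(\mathbf V)$. Sending an arrow to its one-letter path is a fully faithful strong double functor $\VV\to\PP^+(\mathbf V)$. Given a quintet in $\B$, label the two sides of its cell by two-letter words and map it to $\A$. This gives a value in $\A_s$, and the assignment is bijective on cubes with given lateral faces.

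Suppose a cell of $\A_s$ is given, with isomorphisms from its edges to one-letter paths. By invariance it is isomorphic, over these, to the value of a quintet in $\B$. Apply this to the composites and identities formed in $\A_s$, and use Lemma \ref{transport}.
\end{proof}

Without invariance the statement is false. Regard a bicategory as a locally cubical one whose only basic cells are identities, its $2$-cells being the vertical cells. If $f\bu\Id\ne\Id\bu f$, there is no quintet with the frame of $\id_f$.

\subsection{The hypotheses}

\begin{example}
The weak Gray condition does not follow from the existence of companions. The ordered set $\mathbb N$, with $\circ=+$ and $\bu=\max$, is a duoidal category, and so an intercategory with one object and only identity arrows. It is semistrict and laterally discrete, and it trivially has companions. But $\chi(0,1;1,0)$ is the inequality $1\le2$. By Theorem \ref{main}(2), it is not modelled by any $\A_s$.
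\end{example}

\begin{example}
The cover cannot be omitted. Take one object, the group of order two as horizontal arrows, one vertical arrow, and exactly one basic cell in each frame, with everything transversal trivial. This triple category satisfies the hypotheses of Theorem \ref{main}(1). Its categories $\mathbf H$ and $\mathbf V$ are not equivalent, whereas those of any $\A_s$ are equal.
\end{example}

\begin{example}
Invariance is needed in Theorem \ref{main}(2). Take one object and one transversal arrow, and the group of order two in both the horizontal and the vertical direction. Put one lateral cell between any two arrows of the same kind, one basic cell in each frame whose opposite edges are equal, and one cube between any two basic cells. This triple category is transversally equivalent to the terminal one, which is of the form $\A_s$. Its non-identity arrows have no companions.
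\end{example}

\end{document}
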